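\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of polynomial-time recognition of Burling graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rzążewski and Walczak showed that one can recognize Burling graphs, and find their strict frame representations, in polynomial time.
We give a simpler proof.
It rests on a description of Burling graphs by a single rule: a new vertex copies an existing stack, becomes adjacent to the vertices that it pops, and pushes itself.
\end{abstract}

\maketitle

\section{Introduction}

Triangle-free graphs can have arbitrarily large chromatic number, and Burling~\cite{Bur65} found examples that are intersection graphs of boxes in $\mathbb{R}^3$.
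The induced subgraphs of his examples are known as \emph{Burling graphs}.
Pawlik et al.\ \cite{PKK13,PKK14} represented them in the plane by segments and by frames, which are boundaries of axis-parallel rectangles.
Pournajafi and Trotignon~\cite{PT23} singled out the \emph{strict} families of frames, whose intersection graphs are exactly the Burling graphs.
They also asked how hard it is to recognize these graphs~\cite{PT24}.
This was settled by Rzążewski and Walczak.

\begin{theorem}[\cite{RW}]\label{thm:main}
One can test in polynomial time whether a graph is a Burling graph and, when the answer is positive, compute a strict frame representation of it.
\end{theorem}

They deduced the following, which shows that a hereditary class with a tractable independent set problem need not have its chromatic number bounded in terms of its clique number.

\begin{theorem}[\cite{RW}]\label{thm:mis}
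An independent set of maximum weight in a vertex-weighted Burling graph can be found in polynomial time.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.
From~\cite{RW} we keep the plan of running dynamic programming over the components of the graphs $G-N[v]$, guessing a root, and separating what lies inside its frame from what lies outside.
The proof there uses Burling sets, which are pairs of relations subject to four axioms.
We use \emph{stack constructions} instead, and the argument simplifies in four ways.
\begin{itemize}
\item Partial solutions are combined by running one after another. The two gluing lemmas of~\cite{RW}, with their case analysis of the axioms, are not needed.
\item Nested families and nesting orders give way to greedy deletion of components.
\item A component that can go inside the root is always put there. Once the root is chosen, the rest is a recursion on disjoint sets, so there is no table of rooted subproblems.
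\item Frames are drawn one at a time. There is no system of inequalities to be proved acyclic.
\end{itemize}
Stack constructions can be seen as a sequential form of the derived graphs of~\cite{PT23}, and they are close to the restricted overlap game of \cite{KPW15,PKK13}.
The only outside result used for Theorem~\ref{thm:main} is the characterization of Burling graphs by frames, on which \cite{RW} also relies.

Section~\ref{sec:stacks} introduces stack constructions and extracts one from any strict frame representation.
Section~\ref{sec:recognition} finds a stack construction of a given graph whenever one exists, and Section~\ref{sec:frames} converts it to frames.
Section~\ref{sec:mis} recalls how Theorem~\ref{thm:mis} follows.

\section{Frames and stacks}\label{sec:stacks}

A \emph{frame} $F_v$ is the boundary of a rectangle $R_v=[\ell_v,r_v]\times[b_v,t_v]$ with $\ell_v<r_v$ and $b_v<t_v$.
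A set lies \emph{inside} $F_v$ if it is contained in the interior of $R_v$.
We say that $F_v$ \emph{exits} $F_u$ if
\[\ell_u<\ell_v<r_u<r_v\quad\text{and}\quad b_u<b_v<t_v<t_u.\]
A \emph{strict frame representation} of a graph gives each vertex $v$ a frame $F_v$ so that distinct vertices are adjacent exactly when their frames intersect, and
\begin{itemize}
\item[(F1)] of any two intersecting frames, one exits the other;
\item[(F2)] the left side of a frame never lies inside two intersecting frames.
\end{itemize}

\begin{theorem}[{Pournajafi and Trotignon \cite[Section~6]{PT23}}]\label{thm:PT}
The Burling graphs are exactly the graphs that have a strict frame representation.
\end{theorem}

A \emph{stack construction}, or just a \emph{construction}, builds a graph together with a collection of words, called \emph{stacks}, whose letters are vertices.
Initially there are no vertices, and the only stack is the empty word.
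Each step has the following form.
\begin{quote}
A new vertex $v$ \emph{picks} a stack $\alpha\beta$ and \emph{pops} its suffix $\beta$, where $\alpha$ and $\beta$ may be empty.
This makes $v$ adjacent to the vertices in $\beta$ and creates the stack $s(v)=\alpha v$.
All old stacks, including $\alpha\beta$, remain available.
\end{quote}
For example, start with a vertex $r$.
Let $x$ pick $r$ and pop nothing, and let $y$ pick $rx$ and pop $x$.
If $p$ now pops all of $rx$ and $q$ pops all of $ry$, then we have built the cycle $rpxyq$.

The letters of a stack appear in order of creation, so we may identify a stack with its set of letters.
Suppose that $\sigma$ is a stack of one construction and that a second construction uses other vertices.
We can continue the first by running the second \emph{on top of} $\sigma$, that is, with $\sigma$ prefixed to all its stacks.
This builds the disjoint union of the two graphs.

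\begin{lemma}\label{lem:basic}
Every construction of a graph $H$ has the following properties.
\begin{enumerate}
\item If a stack contains $u$, then its prefix ending with $u$ is $s(u)$.
\item For $U\subseteq V(H)$, omitting the vertices outside $U$ gives a construction of $H[U]$, called the \emph{restriction} to $U$. Its stacks are the intersections of the original stacks with $U$.
\item Let $Q$ be the set of vertices that pick the empty stack. Then $V(H)$ has a partition $\{Y_q\}_{q\in Q}$ such that $q$ is the first vertex of $Y_q$ and every edge and every non-empty stack lies within one part. In particular, $|Q|=1$ if $H$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) is preserved by every step.
By (1), the intersection of a stack with $U$ is either empty or equal to $s(u)\cap U$, where $u$ is its last letter in $U$.
It is therefore available in the restriction when needed, which gives (2).
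For (3), let each vertex of $Q$ start a new part, and put every other vertex in the part containing the stack that it picks.
\end{proof}

\begin{lemma}\label{lem:tostacks}
A graph with a strict frame representation has a construction.
\end{lemma}

\begin{proof}
Take the vertices $v$ in non-decreasing order of $\ell_v$.
Let $\sigma_v$ consist of the vertices $u$ such that the left side of $F_v$ lies inside $F_u$.
They all precede $v$.
By (F2), their frames are pairwise disjoint and hence nested; list them from the outermost.
Then $\sigma_v=\alpha\beta$, where $\alpha$ lists all frames that have $F_v$ inside, and the frames of $\beta$ intersect $F_v$.
By (F1), every earlier neighbor of $v$ is in $\beta$.
Let $v$ pick $\sigma_v$ and pop $\beta$, so that $s(v)$ lists the frames that have $F_v$ inside, followed by $v$.
This step is legal, because $\sigma_v$ is either empty or equal to $s(u)$ for its last letter $u$.
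\end{proof}

\section{Recognition}\label{sec:recognition}

Let $G$ be the input graph, with vertex set $V$ of size $n$.
As usual, $N(v)$ is the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$.
For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$.
Connectivity and components of $X$ refer to $G[X]$, and components are treated as vertex sets.

A \emph{witness} for $X$ is a construction of $G[X]$ in which $N(p)\cap X$ is a stack for every $p\in V-X$.
A set is \emph{good} if it has a witness.
This is the counterpart of the requirement in~\cite{RW} that the vertices of $N(X)$ be probes.
Our task is to decide whether $V$ is good.
We need one lemma for disconnected sets and one for connected sets.

Call a component $D$ of $X$ \emph{free} if all vertices of $N(D)$ have the same neighbors in $X-D$.
This holds in particular when $|N(D)|\leq1$.

\begin{lemma}\label{lem:union}
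Let $X\subseteq V$.
\begin{enumerate}
\item If $X$ is good, then so is every union of its components.
\item If $X$ is good and non-empty, then it has a free component.
\item If $D$ is a free component of $X$, and both $D$ and $X-D$ are good, then $X$ is good.
\end{enumerate}
Given witnesses for all components of $X$, one can find in polynomial time a witness for $X$ or conclude that there is none.
\end{lemma}

\begin{proof}
For (1), restrict a witness.
For (3), take a witness for $X-D$.
The common value of $N(p)\cap(X-D)$ for $p\in N(D)$, taken to be empty if $N(D)=\emptyset$, is one of its stacks.
Running a witness for $D$ on top of that stack gives a witness for $X$.

For (2), fix a witness for $X$, and let $C$ be any component.
For $x\in C$, remove from $s(x)$ its longest suffix contained in $C$.
Adjacent vertices give the same word: if $y$ picks $\alpha\beta$ and pops $\beta\ni x$, then $\beta\subseteq C$, so both $s(x)$ and $s(y)$ consist of $\alpha$ followed by letters from $C$.
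Thus the resulting word $\sigma_C$ depends only on $C$.
Taking $x$ to be the first vertex of $C$, we see that all letters of $\sigma_C$ precede that vertex.

Let $D$ be the component whose first vertex comes last.
No word $\sigma_C$ meets $D$.
Hence every stack that meets $D$ is $s(x)$ for some $x\in D$, and its part outside $D$ is $\sigma_D$.
This applies to the stack $N(p)\cap X$ for each $p\in N(D)$, so $D$ is free.

The algorithm repeatedly deletes a free component of the remaining set.
If it gets stuck at a non-empty set, then $X$ is not good, by (1) and (2).
Otherwise, it puts the components back in reverse order, using (3).
\end{proof}

Now suppose that $X$ is connected and its first vertex $r$ is prescribed.
In terms of frames, some components of $V-N[r]$ lie inside $F_r$, and the rest of $X$ hangs from the neighbors of $r$, one piece from each.
The next lemma says that we may put every good component inside.

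\begin{lemma}\label{lem:root}
Let $X\subseteq V$ be connected, and let $r\in X$.
Let $Z$ be the union of the good components of $V-N[r]$ that are contained in $X$.
Let $X_0=Z\cup\{r\}$, and let $X_1,\ldots,X_k$ be the components of $X-X_0$.
Then $X$ has a witness starting with $r$ if and only if
\begin{itemize}
\item[(a)] each $X_i$ with $i\geq1$ contains exactly one neighbor of $r$ and has a witness starting with that neighbor;
\item[(b)] no vertex outside $X$ has neighbors in two of the sets $X_0,\ldots,X_k$; and
\item[(c)] $Z$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
By the choice of $Z$, we have $N(X_0)=N(r)$.
As $X$ is connected, each $X_i$ with $i\geq1$ therefore contains a neighbor $q_i$ of $r$.

Suppose that (a)--(c) hold.
Start with $r$, and run a witness for $Z$ on top of the stack $r$.
Since $N(X_0)=N(r)$, this is a witness for $X_0$.
For each $i\geq1$ in turn, let $q_i$ pick the stack $N(q_i)\cap X_0$ and pop all of it.
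This creates the one-letter stack $q_i$, just as the first step of the witness for $X_i$ does, so we can continue with the other steps of that witness.
The result is a construction of $G[X]$, because $q_i$ is the only vertex of $X_i$ with a neighbor in $X-X_i$.
It is a witness by (b).

Conversely, fix a witness for $X$ starting with $r$.
Let $I$ be the set of vertices $x\neq r$ such that $s(x)$ begins with $r$.
Let $Y=X-(I\cup\{r\})$ and $Q=N(r)\cap X$.
Call a stack \emph{inner} if it consists of $r$ followed by zero or more letters from $I$.
By Lemma~\ref{lem:basic}(1), all other stacks are contained in $Y$.
So each vertex $x\in X-\{r\}$ does one of three things:
\begin{itemize}
\item it picks an inner stack and does not pop $r$, in which case $x\in I-Q$;
\item it picks an inner stack and pops all of it, in which case $x\in Y\cap Q$;
\item it picks a stack contained in $Y$, in which case $x\in Y-Q$.
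\end{itemize}

We first show that $I$ is good and $I\subseteq Z$.
Let $p\in N(I)$.
If $p\notin X$, then $N(p)\cap X$ is an inner stack.
If $p\in X$, then $p$ comes after all its neighbors in $I$, because vertices of $I$ pop only vertices of $I$; hence $p$ pops an entire inner stack.
In both cases, $p$ is adjacent to $r$, and $N(p)\cap I$ is a stack of the restriction to $I$.
Thus $I$ is good, and it is a union of components of $V-N[r]$.
These components are good by Lemma~\ref{lem:union}(1), so $I\subseteq Z$.

Since $X$ is connected, only $r$ picks the empty stack.
Therefore, in the restriction to $Y$, the vertices picking the empty stack are exactly those of $Q$.
Let $\{Y_q\}_{q\in Q}$ be the partition of $Y$ given by Lemma~\ref{lem:basic}(3).
For $i\geq1$, the set $X_i\subseteq Y$ is connected, so $X_i\subseteq Y_{q_i}$.
We can now verify the three conditions.

(a) The vertex $q_i$ is the first vertex of $X_i$ and its only vertex in $Q$.
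The restriction to $X_i$ is a witness, because a vertex of $X-X_i$ has no neighbor in $X_i$ other than $q_i$.

(b) Let $p\notin X$.
If $p$ has a neighbor in $X_0$, then it is adjacent to $r$, so the stack $N(p)\cap X$ is inner and lies in $X_0$.
Otherwise, that stack is empty or lies in one part $Y_q$, so it meets at most one $X_i$.

(c) Let $D$ be a component of $Z-I$.
It is good, and it lies in some part $Y_q$.
Every $p\in N(D)$ is adjacent to $r$.
No stack contains both $r$ and a vertex of $Y$, so $p\in X$.
Hence $p\in Q\cap Y_q=\{q\}$, and $|N(D)|\leq1$.
By Lemma~\ref{lem:union}(3), adding these components to $I$ one at a time keeps the set good.
\end{proof}

Let $\mathcal{C}$ consist of the components of $V$ and the components of $V-N[v]$ for all $v\in V$.
We go through $\mathcal{C}$ in order of increasing size and store a witness for each good member.
To process $C\in\mathcal{C}$, we run the following algorithm on $(C,r)$ for every $r\in C$.

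\medskip
\noindent\textbf{Algorithm for $(X,r)$.}
\begin{enumerate}
\item Compute $Z,X_0,\ldots,X_k$ as in Lemma~\ref{lem:root}, looking up which components are good.
\item Reject if (b) is violated or some $X_i$ contains two neighbors of $r$.
\item Find a witness for $Z$ by Lemma~\ref{lem:union}, and reject if there is none.
\item Recurse on $(X_i,q_i)$ for $i=1,\ldots,k$, and reject if any of these calls rejects.
\item Return the witness for $X$ assembled in the proof of Lemma~\ref{lem:root}.
\end{enumerate}

\begin{theorem}\label{thm:stacks}
Given a graph, one can find in polynomial time a construction of it or conclude that there is none.
\end{theorem}

\begin{proof}
The components looked up in step (1) are members of $\mathcal{C}$ contained in $X-\{r\}$.
They are smaller than $C$, so they have already been processed.
By Lemma~\ref{lem:root} and induction, the algorithm returns a witness for $X$ starting with $r$ exactly when one exists.
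Thus every member of $\mathcal{C}$ is classified correctly.
All components of $V$ are free, so by Lemma~\ref{lem:union}, the set $V$ is good exactly when they all are, and in that case we obtain a construction of $G$.

The sizes of the members of $\mathcal{C}$ sum to at most $n^2$, which bounds the number of starting pairs $(C,r)$.
Each pair leads to at most $|C|$ calls, because $X_1,\ldots,X_k$ are disjoint subsets of $X-\{r\}$.
So there are at most $n^3$ calls, each doing a polynomial amount of work.
\end{proof}

\section{Strict frame representation}\label{sec:frames}

We draw the frames in the order of the construction, reserving for each stack a region where a vertex that picks it can be placed.
These regions play the role of the probes of Pawlik et al.\ \cite{PKK13,PKK14}.

\begin{lemma}\label{lem:toframes}
A construction of a graph can be converted in polynomial time to a strict frame representation of that graph.
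\end{lemma}

\begin{proof}
We maintain a strict frame representation of the current graph.
For each stack $\sigma$, we also maintain a half-strip $K_\sigma=[x,\infty)\times[y,y']$ with $y<y'$ such that
\begin{itemize}
\item[(i)] the frames of $\sigma$ are nested, in order from the outermost, and the left side of $K_\sigma$ lies inside all of them;
\item[(ii)] $K_\sigma$ is disjoint from $R_u$ for all $u\notin\sigma$, and from all other half-strips.
\end{itemize}
Initially, the empty stack gets any half-strip.

Suppose that $v$ picks $\alpha\beta$ and pops $\beta$, and let $K_{\alpha\beta}=[x,\infty)\times[y,y']$.
By (i), the values $r_u$ decrease along $\alpha\beta$ and exceed $x$.
So we can choose
\[x<\ell_v<x'<r_v\qquad\text{and}\qquad y<y_1<b_v<y_2<y_3<t_v<y'\]
with $\ell_v<r_u<x'$ for all $u\in\beta$ and $r_v<r_u$ for all $u\in\alpha$.
The frame $F_v$ lies inside the frames of $\alpha$ and exits those of $\beta$.
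By (ii), $R_v$ meets no other rectangle.
Thus $v$ has the correct neighbors, and (F1) holds.
The left side of $F_v$ lies only inside the pairwise disjoint frames of $\alpha\beta$, and no earlier frame has its left side inside $F_v$.
Thus (F2) holds too.

Set $K_{\alpha v}=[x',\infty)\times[y_2,y_3]$, and shrink $K_{\alpha\beta}$ to $[x,\infty)\times[y,y_1]$.
These are disjoint subsets of the old half-strip.
The first begins inside $F_v$ and to the right of all rectangles of $\beta$, and the second passes below $R_v$.
Hence (i) and (ii) are preserved.

Only the order of the coordinates matters, and each step introduces eight of them.
We keep them in two ordered lists and replace them by their ranks at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:PT} and Lemmas \ref{lem:tostacks} and~\ref{lem:toframes}, a graph is a Burling graph exactly when it has a construction.
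Search for one by Theorem~\ref{thm:stacks}, and convert it by Lemma~\ref{lem:toframes}.
\end{proof}

\section{Maximum independent set}\label{sec:mis}

For completeness, we give the deduction of Theorem~\ref{thm:mis} from~\cite{RW}, phrased in terms of frames.
It applies a method of Gavril~\cite{Gav00}.

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Let $G$ have vertex set $V$ and weights $w$.
Compute a strict frame representation of $G$, and let $H$ be the intersection graph of the rectangles $R_v$.
Order the vertices by $\ell_v$.
By (F1), every earlier rectangle meeting $R_v$ contains the left side of $F_v$.
So the earlier neighbors of each vertex form a clique in $H$, and $H$ is chordal.

Let $V_u$ be the set of vertices whose frames lie inside $F_u$.
Let $U$ be $V$ or one of the sets $V_u$, and let $m(U)$ be the maximum weight of an independent set in $G[U]$.
Grouping by outermost frames shows that the independent sets of $G[U]$ are exactly the sets $J\cup\bigcup_{u\in J}J_u$, where $J$ is independent in $H[U]$ and each $J_u$ is independent in $G[V_u]$.
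Hence $m(U)$ is the maximum weight of an independent set in $H[U]$ under the weights $w(u)+m(V_u)$.
Frank's algorithm~\cite{Fra76} finds a maximum-weight independent set in a chordal graph in polynomial time.
Since $V_u\subsetneq U$ for $u\in U$, we can compute optimal sets for all $U$ in order of increasing size.
\end{proof}

\section{Concluding remarks}

We have made no attempt to optimize the running time.
Rzążewski and Walczak~\cite{RW} also ask about recognizing directed frame graphs, whose representations need only satisfy (F1).
Our argument does not cover them: it is (F2) that makes the frames around a left side form a stack.

\end{document}
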